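# Beck's theorem on distributive laws for (∞,2)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in any monoidal ∞-category, a homotopy coherent distributive law between algebras $A$ and $B$ is the same thing as a pair of algebra maps $A\to C\leftarrow B$ for which multiplication $A\otimes B\to C$ is an equivalence. The analogous statement holds for any number of algebras. We also prove a coherence theorem: every Gray tensor power of the walking monad is an explicit strict 2-category. Both results rest on a formula for the hom-categories of an arbitrary Gray product of (∞,2)-categories. The same formula shows that Gray products of strict 2-categories need not be strict.

## 1. Introduction

Juran [Ju] proved that an orthogonal factorization system on an ∞-category is equivalent to a coherent rule for rewriting composites from the wrong order into the right order. He encodes this rule as a double ∞-category.

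An ∞-category is an algebra in spans of spaces, and the same question can be asked about any kind of algebra. Is a factorization $C\simeq A\otimes B$ equivalent to a coherent rewriting rule $B\otimes A\to A\otimes B$, and what does "coherent" amount to? For monads, ring spectra or operads the encoding by double categories is unavailable, because the tensor product has no projections. We answer both questions in general.

Let $\Delta_+$ be the category of finite ordinals $\langle m\rangle$, $m\ge 0$, under ordinal sum. Its delooping $\mathrm{Mnd}=B\Delta_+$ is the walking monad, and $\mathrm{Cmd}=B(\Delta_+^{op})$ is the walking comonad. Write $\otimes$ for the Gray product of (∞,2)-categories, and $\mathcal K\mapsto \mathrm{Mnd}(\mathcal K)$ for the right adjoint of $\mathrm{Mnd}\otimes-$.

An **$n$-fold distributive law** in $\mathcal K$ is an object of $\mathrm{Mnd}^n(\mathcal K)$, that is, a functor $\mathrm{Mnd}^{\otimes n}\to\mathcal K$. For $n=2$ this is Street's description of a distributive law as a monad among monads.

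### Previous results

For ordinary categories, Beck [Be] identified distributive laws with composite monads and with lifts to categories of algebras. Street [St] extended the theory to 2-categories, Cheng [Ch] to $n$ monads, and Marmolejo [Mar] to pseudomonads. Rosebrugh and Wood [RW] related it to factorization systems.

For ∞-categories, the following was known.

* The case $n=1$ is the theory of homotopy coherent monads [RV, HA].
* Maehara [Mae] constructed the Gray product as a step towards Street's theory. He proved that Gray products of objects of $\Theta_2$ are strict. See [LR] for the comparison with other constructions.
* Haugseng [Ha1] studied $\mathrm{Mnd}(\mathcal K)$, assuming that the Gray product of strict 2-categories agrees with the classical one [Ha1, Assumption 3.5(3)].
* Kositsyn [Ko, 3.32–3.34], in a study of factorization systems, gave the above definition for $n=2$ and showed that a distributive law produces a composite monad.
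* Juran [Ju] described factorization systems as double ∞-categories, and Geiß [Ge] developed this description further.

To my knowledge, it was not known that a distributive law in a general (∞,2)-category can be recovered from its composite monad. Nor had $\mathrm{Mnd}\otimes\mathrm{Mnd}$ been computed.

### New results

Let $\mathcal V$ be a monoidal ∞-category. A **factorized $n$-cube** is a functor $S\mapsto A_S$ from subsets of $\{1,\dots,n\}$ to $\mathrm{Alg}(\mathcal V)$ such that, for every $S=\{i_1<\dots<i_k\}$, the product map
$$A_{i_1}\otimes\dots\otimes A_{i_k}\longrightarrow A_S^{\otimes k}\longrightarrow A_S$$
is an equivalence. In particular $A_\emptyset$ is the unit. So a factorized 2-cube is a pair of algebra maps $A\to C\leftarrow B$ with $A\otimes B\xrightarrow{\sim}C$.

**Theorem A (Beck's theorem).** *Let $c$ be an object of any (∞,2)-category $\mathcal K$. The space of $n$-fold distributive laws on $c$ is naturally equivalent to the space of factorized $n$-cubes in $\mathrm{End}_{\mathcal K}(c)$. The equivalence preserves the $n$ underlying monads.*

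No limits or colimits are assumed. Every monoidal ∞-category occurs as some $\mathrm{End}_{\mathcal K}(c)$.

Next, let $\mathcal D_n$ be the following ordinary category. Its objects are finite words whose letters $a$ have colours $\chi(a)\in\{1,\dots,n\}$. A morphism is a colour-preserving function $f$ on letters such that
$$a\le b\ \text{ and }\ \chi(a)\le \chi(b)\quad\Longrightarrow\quad f(a)\le f(b),$$
where letters are ordered by position. Concatenation makes $\mathcal D_n$ strict monoidal. It contains units $\emptyset\to i$, multiplications $ii\to i$, and swaps $ji\to ij$ for $i<j$.

A strict category or 2-category is *gaunt* if all its invertible cells are identities.

**Theorem B (coherence).** *There is an equivalence of (∞,2)-categories $\mathrm{Mnd}^{\otimes n}\simeq B\mathcal D_n$. More generally, every Gray product of copies of $\mathrm{Mnd}$ and $\mathrm{Cmd}$ is a gaunt 2-category.*

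Thus two composites of units, multiplications and swaps that induce the same function on letters are canonically homotopic, with all higher coherences.

For an (∞,2)-category $\mathcal C$, let $\mathcal C_m(x,y)$ be the ∞-category of strings of $m$ composable arrows from $x$ to $y$. It is contravariant in $[m]\in\Delta_{\rm act}$, the subcategory of endpoint-preserving maps in $\Delta$. Let $\mathrm{Sh}(m)$ be the poset of $(m_1,\dots,m_n)$-shuffles, described in §2.

**Theorem C.** *For all (∞,2)-categories $\mathcal C^1,\dots,\mathcal C^n$ and objects $x_i,y_i\in\mathcal C^i$, there is a natural equivalence of ∞-categories*
$$(\mathcal C^1\otimes\dots\otimes\mathcal C^n)(x,y)\ \simeq\ \int^{m\in\Delta_{\rm act}^n}\mathrm{Sh}(m)\times\prod_i\mathcal C^i_{m_i}(x_i,y_i).$$

Theorem B is not an instance of a general strictness principle. Proposition 3.2 shows that every finite homotopy type occurs as a space of 2-morphisms in $\mathcal C\otimes[1]$ for some finite gaunt $\mathcal C$. So the assumption from [Ha1] quoted above fails in general. We use no result that depends on it.

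In §7 we deduce Beck's lifting theorem for ∞-categories and Street's monad structure on $\mathrm{Mnd}(-)$. We also identify Juran's double categories with distributive laws in spans.

## 2. Conventions and quoted results

We write $\mathrm{Cat}$ and $\mathrm{Cat}_2$ for the ∞-categories of ∞-categories and (∞,2)-categories. Coends are taken in $\mathrm{Cat}$. We enlarge the universe when needed.

### Words and shuffles

The *letters* of $m=(m_1,\dots,m_n)\in\Delta_+^n$ are the elements of $\coprod_i\langle m_i\rangle$, those of $\langle m_i\rangle$ having colour $i$. Let $e_i$ be the object with a single letter, of colour $i$.

Forgetting the relative order of different colours gives a faithful functor $\mathcal D_n\to\Delta_+^n$. Its fibre over $m$ is the poset $\mathrm{Sh}(m)$. Explicitly, $u\le w$ when every pair of letters that stands in order of increasing colour in $u$ also does so in $w$. The largest element is the sorted word
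$$\sigma(m)=1^{m_1}2^{m_2}\cdots n^{m_n}.$$

For $f:p\to m$ and $w\in \mathrm{Sh}(m)$, let $f^*w\in\mathrm{Sh}(p)$ be obtained by replacing each letter by its preimage. Then $f$ underlies a morphism $u\to w$ exactly when $u\le f^*w$. Hence $\mathcal D_n$ is the Grothendieck construction of $\mathrm{Sh}:(\Delta_+^n)^{op}\to\mathrm{Cat}$, and $B\mathcal D_n$ is gaunt.

We identify $\Delta_{\rm act}$ with $\Delta_+^{op}$ by sending $[m]$ to its ordered set of $m$ edges. Thus $\mathrm{Sh}$ is covariant on $\Delta^n_{\rm act}$.

### Quoted results

**(F1) Nerves** ([GH]; see [Ha1, §2]). The nerve $N:\mathrm{Cat}_2\to\mathrm{Fun}(\Delta^{op},\mathrm{Cat})$, $\mathcal C\mapsto\mathcal C_\bullet$, is fully faithful and has a left adjoint $L$. The functor $\mathcal C\mapsto\mathrm{Map}([k],\mathcal C_m)$ is corepresented by an object of the dense subcategory $\Theta_2\subset \mathrm{Cat}_2$.

If $X$ is a Segal object and $X_0$ is a space, then $X\to NLX$ is fully faithful and essentially surjective. Pointed functors $B\mathcal M\to(\mathcal K,c)$ correspond to monoidal functors $\mathcal M\to\mathrm{End}_{\mathcal K}(c)$.

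**(F2) The Gray product** ([Mae, Lemmas 3.5, 3.7 and Corollary 7.11], [LR, §2]). The Gray product is a monoidal structure on $\mathrm{Cat}_2$ with unit $[0]$. It preserves colimits in each variable.

For $\theta_i\in\Theta_2$, the product $\theta_1\otimes\dots\otimes\theta_n$ is naturally the classical Gray product. Its objects are tuples of objects. Its hom-categories are
$$\mathrm{Sh}(y-x)\times\prod_i\theta_i(x_i,y_i)\qquad\text{for }x\le y,$$
and are empty otherwise. Composition concatenates shuffles, and maps in $\Theta_2^n$ act on shuffles by substitution.

This fixes our orientation of $\otimes$. The other orientation reverses the order of the factors. The order in which composition is written is likewise immaterial, since reversing both words and colours identifies $\mathcal D_n$ with its monoidal reverse.

**(F3) Unstraightening** [GHN, §7]. For $F:\mathcal A^{op}\to\mathrm{Cat}$, the total category of the associated cartesian fibration is
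$$\int^{a}\mathcal A_{/a}\times F(a),$$
with universal cocone $(f,x)\mapsto f^*x$. Dually, for $F:\mathcal A\to\mathrm{Cat}$, the total category of the cocartesian fibration is $\int^a\mathcal A_{a/}\times F(a)$.

**(F4) Lax monoidal functors.** Write $\mathrm{Lax}(\mathcal M,\mathcal V)$ for lax monoidal functors and $\mathrm{Fun}^\otimes(\mathcal M,\mathcal V)$ for monoidal ones. We use the following results of [HA], relative to the associative operad.

* **(a)** [§2.2.4] We have $\mathrm{Lax}(\mathcal M,\mathcal V)\simeq\mathrm{Fun}^\otimes(\mathrm{Env}\,\mathcal M,\mathcal V)$. The objects of $\mathrm{Env}\,\mathcal M$ are lists $(x_1,\dots,x_r)$. A morphism to $(y_1,\dots,y_{r'})$ is a monotone map $\alpha:\langle r\rangle\to\langle r'\rangle$ together with maps $\bigotimes_{\alpha(s)=t}x_s\to y_t$.
* **(b)** [Theorem 2.4.3.18] If $P$ is a poset with finite joins, monoidal under join, then $\mathrm{Lax}(P\times\mathcal M,\mathcal V)\simeq\mathrm{Fun}(P,\mathrm{Lax}(\mathcal M,\mathcal V))$.
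* **(c)** [§2.2.6] If $\mathcal V$ is presentably monoidal and $\mathcal N$ is small, Day convolution makes $\mathrm{Fun}(\mathcal N,\mathcal V)$ presentably monoidal, and $\mathrm{Lax}(\mathcal M\times\mathcal N,\mathcal V)\simeq\mathrm{Lax}(\mathcal M,\mathrm{Fun}(\mathcal N,\mathcal V))$.
* **(d)** [§3.1.3] If $\mathcal V$ is presentably monoidal, restriction along a lax monoidal functor $j:\mathcal M\to\mathcal M'$ of small monoidal categories has a left adjoint $j_!$. It is given by
$$(j_!\Phi)(y)=\mathrm{colim}\ \Phi(x_1)\otimes\dots\otimes\Phi(x_r).$$
The colimit runs over objects $(x_1,\dots,x_r)$ of $\mathrm{Env}\,\mathcal M$ equipped with a map $jx_1\otimes\dots\otimes jx_r\to y$. The cocone is given by the unit and the structure maps of $j_!\Phi$.

## 3. Hom-categories of Gray products

For $m\in\Delta^n$ put $T(m)=N([m_1]\otimes\dots\otimes[m_n])$. By (F2),
$$T(m)_r=\coprod_{z_0\le\dots\le z_r}\ \prod_{s=1}^r\mathrm{Sh}(z_s-z_{s-1}),\qquad z_s\in[m_1]\times\dots\times[m_n].\tag{1}$$
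Given $\mathcal C=(\mathcal C^1,\dots,\mathcal C^n)$, put $Y(m)=\prod_i\mathcal C^i_{m_i}$. Define a simplicial ∞-category by
$$X(\mathcal C)_r=\int^{m\in\Delta^n}T(m)_r\times Y(m).$$

Theorem C follows from (F1) and the next proposition.

**Proposition 3.1.** *The object $X(\mathcal C)$ is Segal, with $X(\mathcal C)_0=\prod_i\mathcal C^i_0$. Its hom-categories are the coends of Theorem C. There is a natural equivalence $LX(\mathcal C)\simeq\mathcal C^1\otimes\dots\otimes\mathcal C^n$.*

*Proof.* **Step 1: the Segal condition.** Let $g_r:(\Delta^n_{\rm act})^r\to\Delta^n$ glue intervals end to end, so that
$$g_r(m^1,\dots,m^r)=m^1+\dots+m^r.$$
An object of the comma category $g_r\downarrow m$ determines a sequence $z_0\le\dots\le z_r$, namely the images of the endpoints of the $r$ pieces. Morphisms preserve this sequence. The part of the comma category with a given sequence has a terminal object, $m^s=z_s-z_{s-1}$.

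By (1), $T(-)_r$ is therefore the left Kan extension of $(m^s)_s\mapsto\prod_s\mathrm{Sh}(m^s)$ along $g_r$. It follows that
$$X(\mathcal C)_r\simeq\int^{(m^s)\in(\Delta^n_{\rm act})^r}\ \prod_s\mathrm{Sh}(m^s)\times Y(m^1+\dots+m^r).$$

For $r=0$ this is the space $Y(0)$. In general, the vertex map to $Y(0)^{r+1}$ evaluates at the endpoints of the pieces. Taking fibres over a space preserves colimits of ∞-categories, and so does taking products with a fixed ∞-category. Using the Segal condition for each $\mathcal C^i$, we find that the fibre over $(x^0,\dots,x^r)$ is
$$\prod_{s=1}^r\ \int^{m\in\Delta_{\rm act}^n}\mathrm{Sh}(m)\times\prod_i\mathcal C^i_{m_i}(x^{s-1}_i,x^s_i).$$
The $s$-th Segal map is the projection to the $s$-th factor. This proves the first two assertions.

**Step 2: objects of $\Theta_2$.** Suppose $\mathcal C^i=\theta_i$, with object set $[a_i]$. An object $\gamma\in Y(m)$ is a tuple of strings of arrows, and its vertices define a map $\varphi:m\to a$ in $\Delta^n$.

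Given $\gamma$ and an arrow $w:z\to z'$ of $\bigotimes_i[m_i]$, define an arrow $\varphi z\to\varphi z'$ of $\bigotimes_i\theta_i$ as follows. Its shuffle is the image of $w$ under $\varphi$. Its component in $\theta_i$ is the composite of the arrows of $\gamma_i$ between $z_i$ and $z_i'$.

Applied to strings of $r$ arrows, this gives functors
$$T(m)_r\times Y(m)\to N(\theta_1\otimes\dots\otimes\theta_n)_r.$$
They are strictly dinatural in $m$ and natural in $r$ and $\theta$. We obtain a natural map $X(\theta)\to N(\bigotimes_i\theta_i)$ of Segal objects, which is the identity on objects.

For $x_i\le y_i$, composition in $\theta_i$ gives an isomorphism
$$(\theta_i)_k(x_i,y_i)\cong\Delta_{\rm act}([k],[y_i-x_i])\times\theta_i(x_i,y_i),$$
natural in $[k]\in\Delta_{\rm act}$. By Step 1 and the co-Yoneda lemma, the hom-category of $X(\theta)$ from $x$ to $y$ is $\mathrm{Sh}(y-x)\times\prod_i\theta_i(x_i,y_i)$. Our map is the identity on it. Hence $X(\theta)\simeq N(\bigotimes_i\theta_i)$.

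**Step 3: density.** We have $\mathcal C^i=\mathrm{colim}_{\theta\to\mathcal C^i}\theta$. This colimit is preserved by $\mathrm{Map}(\theta',-)$ for every $\theta'\in\Theta_2$. By (F1), it is therefore preserved by $N$. The coend defining $X$ preserves colimits in each nerve $N\mathcal C^i$. Consequently
$$LX(\mathcal C)\simeq\mathrm{colim}\ LX(\theta)\simeq\mathrm{colim}\ \theta_1\otimes\dots\otimes\theta_n\simeq\mathcal C^1\otimes\dots\otimes\mathcal C^n.\qquad∎$$

Here is the promised failure of strictness. For a poset $K$, let $\mathcal C_K$ be the gaunt 2-category with objects $0,1,2,3$ and $\mathcal C_K(1,2)=K$. Every other hom-category $\mathcal C_K(i,j)$ is a point if $i\le j$ and is empty otherwise.

**Proposition 3.2.** *The classifying space $|K|$ is the space of 2-morphisms between two parallel arrows of $\mathcal C_K\otimes[1]$.*

*Proof.* We have $\mathrm{Sh}(m,1)\cong[m]$. Theorem C therefore identifies the hom-category from $(0,0)$ to $(3,1)$ with
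$$\mathcal H=\int^{m\in\Delta_{\rm act}}[m]\times(\mathcal C_K)_m(0,3).$$

The category $(\mathcal C_K)_m(0,3)$ is a coproduct over active maps $[m]\to[3]$. The summand is $K$ for a surjective map and a point otherwise. Let $h$ be the presheaf on $\Delta_{\rm act}$ represented by $[3]$, and let $\partial\subset h$ consist of the non-surjective maps. Then
$$(\mathcal C_K)_\bullet(0,3)=\partial\sqcup_{\partial\times K}(h\times K).$$

The presheaf $\partial$ is the union of the representables $\{0,1,3\}$ and $\{0,2,3\}$ along $\{0,3\}$. Its coend against $[m]$ is the commutative square $\square=[0]\star\partial[1]\star[0]$. Hence
$$\mathcal H\simeq\square\sqcup_{\square\times K}([3]\times K).$$

Since $\square\to[3]$ is surjective on objects, all arrows of $K$ become invertible in this pushout. So we may replace $K$ by $|K|$, and $\mathcal H$ is the tensor of $[3]=[0]\star[1]\star[0]$ with $|K|$ in $\mathrm{Cat}_{\square/}$.

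Joins preserve weakly contractible colimits in each variable. Thus $[0]\star-\star[0]:\mathrm{Cat}_{\partial[1]/}\to\mathrm{Cat}_{\square/}$ preserves colimits. The tensor of $[1]$ with $|K|$ in $\mathrm{Cat}_{\partial[1]/}$ is the two-object ∞-category $\mathcal Z$ with mapping space $|K|$ from the first object to the second. Therefore $\mathcal H\simeq[0]\star\mathcal Z\star[0]$, which contains $\mathcal Z$ as a full subcategory. ∎

## 4. Proof of Theorem B

A list of $k$ ordinals is the same as an ordinal with a monotone map to $\langle k\rangle$. So
$$\mathrm{Mnd}_k=\Delta_+^k\cong(\Delta_+)_{/\langle k\rangle},$$
naturally on $\Delta_{\rm act}^{op}=\Delta_+$. Put $X=X(\mathrm{Mnd},\dots,\mathrm{Mnd})$. Proposition 3.1 and (F3) give $X_0=*$ and
$$X_1\simeq\int^{m}(\Delta_+^n)_{/m}\times\mathrm{Sh}(m)\simeq\mathcal D_n.\tag{2}$$

To identify composition, define functors $T(m)_r\times(\Delta^n_+)_{/m}\to\mathcal D_n^r$ as follows. Given $r$ composable lattice paths and a map $f:p\to m$, regard each step of each path as a letter of $m$ and replace it by its preimage under $f$.

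These functors are strictly dinatural in $m\in\Delta^n$ and simplicial in $r$. They define a map $X\to NB\mathcal D_n$ of Segal objects. In degree one it is the equivalence (2), so it is an equivalence in every degree. Hence
$$\mathrm{Mnd}^{\otimes n}\simeq LX\simeq B\mathcal D_n.$$
By naturality for the maps $[0]\to\mathrm{Mnd}$, the inclusion of the $i$-th factor classifies the one-letter word $i$.

Now allow some factors to be $\mathrm{Cmd}$. We have $\mathrm{Cmd}_k\cong(\Delta_+^{op})_{\langle k\rangle/}$. Compute the coend $X_1$ one variable at a time. By (F3), each step is a cartesian Grothendieck construction over $\Delta_+$ or a cocartesian one over $\Delta_+^{op}$. Both operations send diagrams of gaunt categories to gaunt categories. So $X_1$ is gaunt.

Its objects are the pairs $(m,w)$ with $w\in\mathrm{Sh}(m)$, that is, words. The pair $(m,w)$ is represented in the coend by $(w,\mathrm{id}_m)$. Two such objects are the edges of the element of $X_2$ represented by $((w,w'),\mathrm{id}_{m+m'})$, so their composite is $ww'$. Only the empty word is invertible, and therefore $X$ is the nerve of a gaunt 2-category. ∎

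## 5. From words to lax monoidal functors

By Theorem B and (F1), $n$-fold distributive laws on $c$ are monoidal functors $\mathcal D_n\to\mathcal V$, where $\mathcal V=\mathrm{End}_{\mathcal K}(c)$. We compare these with factorized cubes in two stages.

Call $F\in\mathrm{Lax}(\Delta_+^n,\mathcal V)$ **factorized** if the structure map
$$F(e_1)^{\otimes m_1}\otimes\dots\otimes F(e_n)^{\otimes m_n}\longrightarrow F(m)\tag{3}$$
is an equivalence for every $m$, including $m=0$. The functor $\sigma:\Delta_+^n\to\mathcal D_n$ is lax monoidal, by the sorting maps $\sigma(m)\sigma(m')\to\sigma(m+m')$.

**Proposition 5.1.** *Restriction along $\sigma$ identifies $\mathrm{Fun}^\otimes(\mathcal D_n,\mathcal V)$ with the full subcategory of factorized functors in $\mathrm{Lax}(\Delta_+^n,\mathcal V)$.*

This is in the spirit of the Gaitsgory–Rozenblyum description of the Gray product by lax functors [GR, Ab]. We give a direct proof.

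Put $\mathcal E=\mathrm{Env}(\Delta_+^n)$. An object of $\mathcal E$ is an $m\in\Delta_+^n$ whose letters are divided into $r$ ordered, possibly empty, blocks. Formally, the division is a function $\rho$ from the letters to $\langle r\rangle$ that is monotone on each colour. A morphism is a pair $(f,\alpha)$ with $\rho'f=\alpha\rho$. Thus $\mathcal E$ is the Grothendieck construction of a functor $m\mapsto\mathcal E_m$, with $f^*\rho=\rho f$.

The monoidal functor $\ell:\mathcal E\to\mathcal D_n$ corresponding to $\sigma$ sorts each block and concatenates the results. It commutes with the operations $f^*$. Let $\Sigma$ be the class of morphisms that $\ell$ sends to identities.

**Lemma 5.2.** *For each $m$, the functor $\ell:\mathcal E_m\to\mathrm{Sh}(m)$ is an ∞-categorical localization at $\Sigma$.*

*Proof.* Let $Q\subset\mathcal E_m$ be the full subcategory of divisions without empty blocks. It is a finite poset, ordered by merging adjacent blocks. Deleting empty blocks is right adjoint to the inclusion, commutes with $\ell$, and has counit in $\Sigma$. So it suffices to treat $\ell:Q\to\mathrm{Sh}(m)$.

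Regard a word $u$ as an element of $Q$ with singleton blocks. It is then the least element of $\ell^{-1}(u)$. In particular $\ell$ is surjective.

*Claim.* For $u<w$, the poset $P=\{q\in Q: q\ge u,\ u<\ell q\le w\}$ is weakly contractible.

An element $q\ge u$ is given by the set $S$ of gaps between adjacent letters of $u$ that it erases. Write it as $q_S$. Let $D$ be the set of gaps at which the colour strictly decreases. Then $\ell q_S>u$ exactly when $S\cap D\neq\emptyset$.

Let $D_w$ be the set of gaps whose two letters appear in the opposite order in $w$. It is nonempty because $u\ne w$, and it lies in $D$ because $u\le w$.

Each block of $q_{D_w}$ has strictly decreasing colours in $u$, so $\ell$ reverses it. By transitivity, its letters also appear in reverse order in $w$. Hence a pair of letters in one block is ordered in $\ell q_{D_w}$ as in $w$, and every other pair is ordered as in $u$. It follows that $\ell q_{D_w}\le w$, so $q_{D_w}\in P$.

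Now let $q_S\in P$. Then $q_{S\cap D}\in P$ as well. The two letters at a gap in $S\cap D$ stand in order of increasing colour in $\ell q_S$, hence also in $w$. So $S\cap D\subset D_w$. The natural zigzag
$$q_S\ \ge\ q_{S\cap D}\ \le\ q_{D_w}$$
contracts $P$. This proves the claim.

Let $G$ be a functor from $Q$ to spaces that inverts $\Sigma$, and fix $w$. Let $U$ be an upward closed subset of $\{v: v\le w\}$, and put $Q_U=\ell^{-1}(U)$. Suppose $u\ne w$ is minimal in $U$, and put $U'=U\setminus\{u\}$. Consider the inclusions
$$Q_{U'}\ \subset\ Q_{U'}\cup\{u\}\ \subset\ Q_U.$$

The first is cofinal, by the claim. For the second, let $q$ be one of the added elements, so that $\ell q=u$. By minimality of $u$, the only element of $Q_{U'}\cup\{u\}$ below $q$ is $u$. Since $G(u)\to G(q)$ is an equivalence, $G|_{Q_U}$ is left Kan extended along the second inclusion. Thus neither inclusion changes the colimit of $G$.

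Removing minimal elements one at a time gives
$$(\ell_!G)(w)=\mathrm{colim}_{\ell q\le w}G(q)\simeq\mathrm{colim}_{\ell q=w}G(q).$$
The last poset has a least element, and $G$ inverts all its arrows. So the unit $G\to\ell^*\ell_!G$ is an equivalence.

Taking $G$ to be corepresentable on $Q[\Sigma^{-1}]$ shows that $Q[\Sigma^{-1}]\to\mathrm{Sh}(m)$ is fully faithful. It is also surjective on objects. ∎

*Proof of Proposition 5.1.* Let $\mathcal Z$ be any ∞-category. By (F3), the functor $\ell^*:\mathrm{Fun}(\mathcal D_n,\mathcal Z)\to\mathrm{Fun}(\mathcal E,\mathcal Z)$ is the map of ends
$$\int_m\mathrm{Fun}\big(\mathrm{Sh}(m),\mathrm{Fun}((\Delta_+^n)_{/m},\mathcal Z)\big)\longrightarrow\int_m\mathrm{Fun}\big(\mathcal E_m,\mathrm{Fun}((\Delta_+^n)_{/m},\mathcal Z)\big).$$
By Lemma 5.2 this is a limit of fully faithful functors, so it is fully faithful. Since each $f^*$ preserves $\Sigma$, its image consists of the functors that invert $\Sigma$. Hence $\ell:\mathcal E\to\mathcal D_n$ is a localization at $\Sigma$.

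Finite products of localizations are localizations. So $\mathrm{Fun}^\otimes(\mathcal D_n,\mathcal V)$ is the full subcategory of $\mathrm{Fun}^\otimes(\mathcal E,\mathcal V)\simeq\mathrm{Lax}(\Delta^n_+,\mathcal V)$ on the functors that invert $\Sigma$.

The maps (3) are the images of the morphisms
$$(e_1,\dots,e_1,\dots,e_n,\dots,e_n)\to(m),$$
which lie in $\Sigma$. For every $q\in\mathcal E$, the map to $q$ from the singleton division of $\ell q$ is a tensor product of such morphisms. These maps commute with any $q\to q'$ in $\Sigma$. By two-out-of-three, a monoidal functor inverts $\Sigma$ exactly when all the maps (3) are equivalences. ∎

## 6. From lax monoidal functors to cubes

Let $I=\{0<1\}$, monoidal under maximum. The inclusion $j:I\to\Delta_+$ is lax monoidal in a unique way. By (F4b), a lax monoidal functor on $I$ is a map of algebras $G\to H$, and one on $I^n$ is an $n$-cube of algebras.

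We will extend factorized cubes from $I^n$ to $\Delta_+^n$ one coordinate at a time. The idea, familiar from the theory of wreaths [LS], is that relative tensor powers of a bimodule are computable when it is free on one side.

In the next two lemmas $\mathcal W$ is presentably monoidal. For an algebra map $G\to H$ in $\mathcal W$, put
$$H^{(p)}=H\otimes_G\dots\otimes_GH\quad(p\text{ factors}),\qquad H^{(0)}=G.$$

**Lemma 6.1.** *The functor $j_!:\mathrm{Lax}(I,\mathcal W)\to\mathrm{Lax}(\Delta_+,\mathcal W)$ is fully faithful. If $F=j_!(G\to H)$, then $F(p)\simeq H^{(p)}$. Under this equivalence, the structure map $G\otimes H^{\otimes p}\otimes G\to F(p)$ is the canonical map.*

*Proof.* By (F4d), $F(p)$ is a colimit over the following category $J_p$. Its objects are words in the symbols $*,1,\dots,p$ whose numerals weakly increase. Its morphisms are monotone maps of positions that send each numeral to an equal numeral. The diagram replaces each star by $G$ and each numeral by $H$, and takes the tensor product.

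For $p=0$ and $p=1$, the words $*$ and $1$ respectively are terminal. So the unit of the adjunction is an equivalence, and $j_!$ is fully faithful.

For $p\ge1$, let $Z$ be the simplicial set formed by $p-1$ copies of $\Delta^1$ glued end to end, with vertices $1,\dots,p$. Each $Z_k$ is linearly ordered by the pointwise order, and the simplicial operators are monotone. Label each constant simplex by its vertex and every other simplex by a star. This defines a functor
$$\beta:\Delta^{op}\to J_p,\qquad\beta_k=1\,{*}^k\,2\,{*}^k\cdots{*}^k\,p.$$

We show that $\beta$ is cofinal. For a word $u$ of length $r$, the comma category $u\downarrow\beta$ has the homotopy type of the simplicial set $k\mapsto J_p(u,\beta_k)$. This is the subobject of $Z^r$ cut out by the conditions
$$t_1\le\dots\le t_r,\qquad t_s=i\ \text{ whenever the $s$-th symbol of $u$ is the numeral $i$}.$$
Geometric realization preserves finite limits, and it sends $(Z,\le)$ to the real interval $[1,p]$ with its usual order. So the realization is the subset of $[1,p]^r$ cut out by the same conditions. It is convex, and it is nonempty because the numerals of $u$ weakly increase. Hence $\beta$ is cofinal.

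The restriction of the diagram along $\beta$ is the diagonal of the iterated bar construction, whose colimit is $H^{(p)}$. Its term in degree zero gives the structure map $H^{\otimes p}\to F(p)$. The structure map from $G\otimes H^{\otimes p}\otimes G$ factors through this one by multiplying in the outer copies of $G$. ∎

**Lemma 6.2.** *Suppose given a commutative square of algebras in $\mathcal W$*
$$\begin{matrix}R&\to&R'\\ \downarrow&&\downarrow\\ G&\to&H\end{matrix}$$
*and maps of objects $A\to R'$ and $Y\to G$. Assume that the product maps*
$$R\otimes A\to R',\qquad R\otimes Y\to G,\qquad R'\otimes Y\to H$$
*are equivalences. Then for every $p\ge0$ the composite*
$$R\otimes A^{\otimes p}\otimes Y\to G\otimes H^{\otimes p}\otimes G\to H^{(p)}$$
*is an equivalence.*

*Proof.* The second hypothesis says that $G$ is the free left $R$-module on $Y$. The third then says that the bimodule map $R'\otimes_RG\to H$ is an equivalence. Hence $R'\otimes_RM\to H\otimes_GM$ is an equivalence for every left $G$-module $M$.

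The assertion for $p$ says that $H^{(p)}$ is the free left $R$-module on $A^{\otimes p}\otimes Y$. It holds for $p=0$. If it holds for $p$, then the map for $p+1$ is the composite of equivalences
$$R\otimes A\otimes A^{\otimes p}\otimes Y\ \simeq\ R'\otimes A^{\otimes p}\otimes Y\ \simeq\ R'\otimes_RH^{(p)}\ \simeq\ H\otimes_GH^{(p)}.\qquad∎$$

For $S\subset\{1,\dots,n\}$, let $\sigma(S)$ be the increasing word with one letter of each colour in $S$. Every word with colours in $S$ has exactly one map to $\sigma(S)$. So $\sigma(S)$ has a unique algebra structure, and these algebras form a factorized cube in $\mathcal D_n$.

**Theorem 6.3.** *For every monoidal ∞-category $\mathcal V$, evaluation on this cube is an equivalence from $\mathrm{Fun}^\otimes(\mathcal D_n,\mathcal V)$ to the full subcategory of factorized cubes in $\mathrm{Fun}(I^n,\mathrm{Alg}(\mathcal V))$.*

*Proof.* Put $\mathcal M_k=I^k\times\Delta_+^{n-k}$. Let $\mathcal F_k\subset\mathrm{Lax}(\mathcal M_k,\mathcal V)$ be the full subcategory of functors for which (3) is an equivalence for all $m\in\mathcal M_k$.

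By Proposition 5.1, $\mathcal F_0\simeq\mathrm{Fun}^\otimes(\mathcal D_n,\mathcal V)$. By (F4b), $\mathcal F_n$ is the ∞-category of factorized cubes. It remains to show that restriction $\mathcal F_{k-1}\to\mathcal F_k$ is an equivalence for $1\le k\le n$.

**Reduction to the presentable case.** The Yoneda embedding of $\mathcal V$ is monoidal for Day convolution. A presheaf-valued functor satisfying (3) takes values in $\mathcal V$ exactly when its values at the $e_i$ lie in $\mathcal V$. Restriction does not change those values. So we may assume that $\mathcal V$ is presentably monoidal.

**A left adjoint.** Put $\mathcal W=\mathrm{Fun}(\Delta_+^{n-k},\mathcal V)$, with Day convolution. By (F4b) and (F4c), restriction from $\mathcal M_{k-1}$ to $\mathcal M_k$ is
$$j^*:\mathrm{Fun}(I^{k-1},\mathrm{Lax}(\Delta_+,\mathcal W))\to\mathrm{Fun}(I^{k-1},\mathrm{Lax}(I,\mathcal W)).$$
By Lemma 6.1 it has a fully faithful left adjoint $j_!$, computed separately at each $S\in I^{k-1}$.

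**The left adjoint sends $\mathcal F_k$ into $\mathcal F_{k-1}$.** The unit $0$ of $\Delta_+^{n-k}$ is initial. So the constant diagram functor $\iota:\mathcal V\to\mathcal W$ is left Kan extension along the inclusion of the unit. It is monoidal, it is left adjoint to evaluation at $0$, and it satisfies $(\iota V\otimes M)(x)\simeq V\otimes M(x)$.

Let $\Phi\in\mathcal F_k$ and $S\in I^{k-1}$. In $\mathcal W$, put
$$G=\Phi(S,0,-),\qquad H=\Phi(S,1,-),\qquad Y=\Phi(0,0,-),$$
$$R=\iota\Phi(S,0,0),\qquad R'=\iota\Phi(S,1,0),\qquad A=\iota\Phi(0,1,0).$$
The counit of the monoidal adjunction gives a square of algebras as in Lemma 6.2. The maps $A\to R'$ and $Y\to G$ come from $0\le S$.

The three product maps of that lemma are, pointwise, the structure maps
$$\Phi(S,0,0)\otimes\Phi(0,1,0)\to\Phi(S,1,0),$$
$$\Phi(S,\epsilon,0)\otimes\Phi(0,0,x)\to\Phi(S,\epsilon,x)\qquad(\epsilon=0,1).$$
These are equivalences by (3) for $\Phi$ and two-out-of-three. Lemmas 6.1 and 6.2 now show that the structure map
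$$\Phi(S,0,0)\otimes\Phi(e_k)^{\otimes p}\otimes\Phi(0,0,x)\longrightarrow(j_!\Phi)(S,p,x)$$
is an equivalence. Expanding the two outer factors by (3) gives $j_!\Phi\in\mathcal F_{k-1}$.

**Conclusion.** The adjunction restricts to $\mathcal F_k\rightleftarrows\mathcal F_{k-1}$, with invertible unit. For $F\in\mathcal F_{k-1}$, the counit $j_!j^*F\to F$ is an equivalence at each $e_i$, by the triangle identity. Both its source and its target satisfy (3), so it is an equivalence everywhere. ∎

**Proof of Theorem A.** By Theorem B and (F1), the space of $n$-fold distributive laws on $c$ is the core of $\mathrm{Fun}^\otimes(\mathcal D_n,\mathrm{End}_{\mathcal K}(c))$. Apply Theorem 6.3. The equivalence is given by evaluation on a fixed cube, so it is natural in $(\mathcal K,c)$. On both sides, the $i$-th monad is the image of the one-letter word $i$. ∎

For $n=2$, the swap $21\to12$ factors as $21\to1212\to12$. So the rewriting rule attached to $A\to C\leftarrow B$ is the expected one:
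$$B\otimes A\to C\otimes C\to C\simeq A\otimes B.$$

## 7. Consequences

### Lifting to algebras

Give $\mathrm{End}(\mathcal C)$ the product $T\otimes S=T\circ S$. Following Beck's adjoint formulation, call a commutative square of ∞-categories
$$\begin{matrix}\mathcal X&\xrightarrow{\ Q\ }&\mathcal B'\\ {\scriptstyle P}\downarrow\ &&\ \downarrow{\scriptstyle U'}\\ \mathcal B&\xrightarrow{\ U\ }&\mathcal C\end{matrix}$$
**distributive** if $U,U',P$ are monadic, with left adjoints $F,F',\tilde F$, and the mate $\mu:F'U\to Q\tilde F$ is invertible.

Put $S=UF$, $T=U'F'$ and $\tilde T=P\tilde F$. Then $U\tilde T\simeq TU$. So a distributive square expresses a lift of the monad $T$ to the ∞-category $\mathcal B\simeq\mathcal C^S$ of $S$-algebras.

**Corollary 7.1.** *The space of distributive laws $ST\to TS$ on $\mathcal C$ is equivalent to the space of distributive squares over $\mathcal C$. Under this equivalence, $(\mathcal C^S)^{\tilde T}\simeq\mathcal C^{TS}$.*

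*Proof.* We use the Barr–Beck–Lurie theorem, and the fact that $R\mapsto\mathcal C^R$ is an anti-equivalence from monads on $\mathcal C$ to monadic functors over $\mathcal C$ ([HA, §4.7.3], [HM]).

It follows that cospans of monads $T\to R\leftarrow S$ correspond to squares in which $U$, $U'$ and $UP$ are monadic. By Theorem A, it suffices to prove the following two statements.

*(i) In a distributive square, $UP$ is monadic.*

It is a conservative right adjoint. Let $x_\bullet$ be a $UP$-split simplicial object. Since $U$ is monadic, the $U$-split augmented simplicial objects of $\mathcal B$ are colimit diagrams. Moreover, restriction from these to the $U$-split simplicial objects is an equivalence.

Both classes of diagrams are stable under $\tilde T$, because $U\tilde T\simeq TU$. So restriction is also an equivalence on $\tilde T$-modules. Thus $x_\bullet$ extends to an augmented object $x^+_\bullet$ with $Px^+_\bullet$ being $U$-split. Every $\tilde T^kPx_\bullet^+$ is then a colimit diagram. The natural formula
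$$\mathrm{Map}_{\mathcal X}(x,y)\simeq\lim_{[k]\in\Delta}\mathrm{Map}_{\mathcal B}(\tilde T^kPx,Py)$$
shows that $x_\bullet^+$ is a colimit diagram. It is preserved by $UP$, which proves (i).

*(ii) The square of a cospan $T\to R\leftarrow S$ is distributive exactly when the product map $TS\to R$ is an equivalence.*

The left adjoint $\tilde F$ is always defined on the full subcategory of free $S$-algebras. It sends $Fc$ to the free $R$-algebra on $c$, and $U'\mu_{Fc}$ is the product map $TSc\to Rc$. This proves necessity.

Conversely, suppose that $\mu$ is invertible on free algebras. Let $b_\bullet\to b$ be the bar resolution of $b\in\mathcal B$. It consists of free algebras and is $U$-split. Then $Q\tilde Fb_\bullet\simeq F'Ub_\bullet$ is split.

So $\tilde Fb_\bullet$ has a colimit preserved by the monadic functor $U'Q$. It is also preserved by $Q$, since $U'$ is conservative and preserves split colimits. This colimit defines $\tilde Fb$, and $\mu_b$ is a colimit of equivalences.

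Finally, $P$ is conservative. A $P$-split simplicial object is $UP$-split, so it has a colimit preserved by $UP$, and hence by $P$. Therefore $P$ is monadic. ∎

### Street's monad

**Corollary 7.2.** *The object $\mathrm{Mnd}$ is a coherently coassociative and counital coalgebra in $(\mathrm{Cat}_2,\otimes)$. Hence $\mathcal K\mapsto\mathrm{Mnd}(\mathcal K)$ is a monad on $\mathrm{Cat}_2$, whose multiplication forms the composite monad.*

*Proof.* By Theorem B the tensor powers of $\mathrm{Mnd}$ are gaunt. They therefore span a full monoidal subcategory of $\mathrm{Cat}_2$ with discrete mapping spaces, and only the ordinary coalgebra axioms need checking.

Let $\delta:\mathrm{Mnd}\to B\mathcal D_2$ classify the algebra $12$. Both $(\delta\otimes1)\delta$ and $(1\otimes\delta)\delta$ classify an algebra structure on the word $123$, and there is only one. The counit axioms for $\mathrm{Mnd}\to[0]$ follow in the same way. So $\mathrm{Mnd}\otimes-$ is a comonad, and its right adjoint is a monad. ∎

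### Factorization systems

Let $X$ be a space, and let $\mathcal V$ be the ∞-category of spans from $X$ to $X$ under composition. Algebras in $\mathcal V$ are Segal spaces with space of objects $X$ [Ha2].

**Corollary 7.3.** *Let $E$ and $M$ be ∞-categories with core $X$. The following spaces are equivalent:*

1. *distributive laws $M_1\times_XE_1\to E_1\times_XM_1$ between $E$ and $M$ in $\mathcal V$;*
2. *∞-categories with an orthogonal factorization system whose two classes are identified with $E$ and $M$ under $X$;*
3. *Juran's factorization double categories whose horizontal and vertical categories are identified with $E$ and $M$ under $X$.*

*Proof.* The equivalence of (2) and (3) is the main theorem of [Ju]. By Theorem A, (1) is the space of cospans $E\to C\leftarrow M$ of Segal spaces on $X$ for which composition $E_1\times_XM_1\to C_1$ is an equivalence.

Since $E$ and $M$ are complete, $X\to E_1$ and $X\to M_1$ are monomorphisms. Hence $E_1$ and $M_1$ are subspaces of $C_1$ with intersection $X$. By the unique factorization criterion recalled in [Ju, §2], it only remains to show that $C$ is complete.

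Let $me$ be invertible, with inverse $g$, and factor $gm=m'e'$. Then $m'(e'e)\simeq\mathrm{id}$, so uniqueness of factorizations gives $m'\in X$. Thus $gm\in E_1$. Dually $eg\in M_1$, and therefore $egm\in E_1\cap M_1=X$.

Both composites of $e$ with $gm$ are now invertible in $E$, so $e\in X$. Dually $m\in X$. Hence the invertible arrows of $C$ are exactly those in $X$. ∎

This is the ∞-categorical form of [RW]. Compare [Ko]; I claim no priority for this special case.

### Other algebras

Theorem A applies equally where no description by double categories is available.

* For spectra, it classifies the $\mathbb E_1$-rings that factor as a twisted tensor product $A\otimes B$.
* For symmetric sequences under the composition product, it classifies factorizations $\mathcal O\simeq\mathcal P\circ\mathcal Q$ of ∞-operads.
* For $\mathbb E_{k-1}$-algebras in a symmetric monoidal ∞-category, it classifies factorizations of $\mathbb E_k$-algebras, by Dunn additivity [HA, §5.1.2].

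In each case the factorizations are exactly the monoidal functors out of the ordinary category $\mathcal D_2$.
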